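\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\re}{Re}
\newcommand{\qbar}{\overline{\bbq}}
\newcommand{\gq}{\Gal(\overline{\bbq}/\bbq)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Kummer units and integral points over large fields]
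{Kummer units and integral points of homogeneous spaces over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_1,\ldots,\sigma_n$ be arbitrary elements of $\gq$ and let
$K$ be their fixed field. We prove that every connected linear
algebraic group over $K$ satisfies strong approximation, and that
Rumely's local--global principle for integral points holds over $K$
for every affine homogeneous space of such a group with connected
stabilizers. In particular, every ray class of every number field in
$K$ becomes trivial in $K$, and the ring of integers of $K$ is a
B\'ezout domain of stable range one. The local--global principle was
known for almost all tuples $(\sigma_1,\ldots,\sigma_n)$. The proof
for all tuples rests on explicit units in Kummer extensions, obtained
from ratios of consecutive algebraic integers.
\end{abstract}

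\maketitle

Our starting point is a conjecture of Larsen \cite{larsen}.
\vspace{.4cm}

\noindent{\bf Conjecture.} Let $\sigma_1,\ldots,\sigma_n\in\gq$, and
let $K$ be their fixed field in $\qbar$. Then every nonzero abelian
variety over $K$ has infinite rank over $K$.
\vspace{.4cm}

Frey and Jarden \cite{FJ} proved this for all tuples outside a set of
Haar measure zero, so the conjecture says that this set is empty. Among
the known cases are the following:
\begin{itemize}
\item $n=1$, first for elliptic curves over $\bbq$ by Im \cite{im},
using Heegner points, and then for all abelian varieties by Im and
Larsen \cite{IL1};
\item elliptic curves and any $n$, by Im and Larsen \cite{IL2,IL3},
using the Hales--Jewett theorem.
\end{itemize}

Much more is true for almost all tuples. Jarden and Razon \cite{JR}
proved that almost every such $K$ satisfies the local--global principle
which Rumely \cite{rumely} established for $\qbar$: a geometrically
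integral affine variety with an integral point at every finite place has a
global integral point. One would like to know which parts of this theory
hold for \emph{every} tuple. For rational points, this is the subject of
Larsen's conjecture, of the ampleness conjecture of Junker and
Koenigsmann \cite{JK}, and of the Hasse principle for diagonal curves of
Bourgain and Larsen \cite{BL}. For integral points, the first
obstruction is the ideal class group. Gras \cite{gras}, Kurihara
\cite{kur} and Bosca \cite{bosca} showed that ideal classes die in
suitably chosen abelian extensions. However, a chosen extension need not
lie in a given $K$, and as far as we know it was not known whether the
class group of $K$ is always trivial.

In this paper we remove the exceptional set for all connected linear
algebraic groups and for their affine homogeneous spaces with connected
stabilizers. We show that their $K$-points are dense in their finite
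adelic points, provided there is no obstruction at a real place
(Theorem~\ref{thm:main}). This covers norm form equations and the
representation of nonzero integers by nondegenerate quadratic forms in at
least two variables. The main step is that all ray class groups
capitulate in $K$, with no restriction on the modulus
(Theorem~\ref{thm:ray}). For an abelian variety, the same density
statement would imply Larsen's conjecture, as we explain at the end of
Section~1. We do not prove it in that case, and we obtain no new case of
Larsen's conjecture itself. Our theorem is its counterpart for linear
groups.

As in \cite{im}, the problem is to find an explicit supply of algebraic
points, some of which must lie in $K$ whatever the $\sigma_i$ are. Fix a
prime $\ell$ and a primitive $\ell$-th root of unity $\zeta$. If
$\theta^\ell$ is a ratio of two consecutive algebraic integers, then
$(1-\zeta\theta)/(1-\theta)$ is a unit, which we call a \emph{Kummer
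unit}. The pigeonhole principle puts many such $\theta$ in $K$. We use
them twice. First, together with an Euler product estimate, they show
that the inverse system of ray class groups of $K$ has no $\ell$-torsion
in the limit. A nontrivial ray class of $\ell$-power order would then
give a nonzero bounded $\ell$-adic linear form which kills the logarithms
of all units. Second, Kummer units with $\theta$ close to $0$ show that
there is no such form.

\vspace{0.18in}
\begin{center}
{\sc Acknowledgements}
\end{center}
\vspace{0.1in}

The special tuples of Lemma~\ref{lem:special} were introduced, over
$\bbz$, by Heath-Brown \cite{HB}. Their use for finding consecutive
integers in the same power class is due to Hildebrand \cite{hil}. Units
in radical extensions of the kind used here are classical; see Bernstein
and Hasse \cite{BH}. The Euler product estimate in
Proposition~\ref{prop:virtual} is a standard one from the theory of
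multiplicative functions.

\section{the main theorem}

Throughout, $K\subseteq\qbar$ is a field whose absolute Galois group is
topologically finitely generated, and $R$ is its ring of integers. The
letters $k,k'$ denote number fields \emph{contained in $K$}. For a finite
place $w$ of $K$, let $K_w$ be the union of the completions $k_w$ and let
$\cO_w$ be its valuation ring. The places of $K$ above a prime number form
a profinite set. Hence, if each of them satisfies a condition at some
finite level $k$, and the condition persists when $k$ grows, then they all
satisfy it at a common level. We refer to this as \emph{compactness}.

Put $\widehat R=R\otimes\widehat\bbz$ and $\bba=K\otimes\widehat\bbz$, so
that $\bba$ is the union of the rings of finite ad\`eles of the fields
$k$. We make $\bba$ a topological ring by taking the subgroups
$N\widehat R$, for $N\geq1$, as a basis of neighborhoods of $0$. This
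induces the usual topology at each level $k$. For an affine $K$-variety
$X$ it gives a topology on $X(\bba)$, and morphisms are continuous.

We begin with two lemmas.

\begin{lem}\label{lem:basic}
{\rm(a)} Every finite extension of $K$ has a topologically finitely
generated absolute Galois group, and $K^*/K^{*m}$ is finite for every
$m\geq 1$.

{\rm(b)} For every $k$ and $m$ there is $k'\supseteq k$ with $[k':k]=m$.
If $m\geq3$, we can take $k'$ to have a complex place.

{\rm(c)} For every $D$, there are only finitely many finite places $w$ such
that $K_w$ has a proper extension of degree at most $D$.
\end{lem}

\begin{proof}
An open subgroup of a finitely generated profinite group is finitely
generated. Also $K^*/K^{*m}=H^1(K,\mu_m)$, and a continuous cocycle is
determined by its values on generators. This gives (a).

By (a), there are distinct prime numbers $p,q$, unramified in $k$, with
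$p/q=\theta^m$ for some $\theta\in K$. The polynomial $x^m-p/q$ is
Eisenstein at the primes of $k$ above $p$, and it has a non-real root if
$m\geq3$. So $k'=k(\theta)$ satisfies (b).

For (c), let $w_1,\ldots,w_s$ be distinct places with the stated property.
Choose $k$ in which they remain distinct. For each $i$, weak approximation
and Krasner's lemma give, after enlarging $k$, a polynomial over $k$ of degree
between $2$ and $D$ which is irreducible over $K_{w_i}$ and splits
completely over $K_{w_j}$ for $j\neq i$. These polynomials define $s$
distinct extensions of $K$ of degree at most $D$. There are only finitely
many such extensions, so $s$ is bounded.
\end{proof}

For a finite set $S$ of prime numbers, put $\bbq_S=\prod_{p\in S}\bbq_p$.

\begin{lem}\label{lem:weak}
Let $V$ be a homogeneous space of a connected linear algebraic group over
$k$, with connected geometric stabilizers. Suppose that $V$ has a point
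over every completion of $k$, and let $x\in V(k\otimes\bbq_S)$. Then there
is $k'\supseteq k$ such that $x$ lies in the closure of $V(k')$ in
$V(k'\otimes\bbq_S)$.
\end{lem}

\begin{proof}
Let $Z$ be a smooth projective compactification of $V$. We use Borovoi's
theorem \cite{bor}: over any number field $F\supseteq k$, the set $V(F)$ is dense in
the set of points of $\prod_vV(F_v)$ which are orthogonal to $\Br(Z_F)$
under the Brauer--Manin pairing.

The variety $\overline Z=Z_{\qbar}$ is unirational. So $\Pic\overline Z$ is
free of finite rank and $\Br\overline Z$ is finite. For every $k'\supseteq k$
there is an exact sequence, compatible with restriction,
$$0\to H^1(k',\Pic\overline Z)\to \Br(Z_{k'})/\Br(k')\to\Br\overline Z;$$
see \cite{CTS}. Enlarge $k$ so that the absolute Galois groups of $k$ and
$K$ have the same image $\Delta$ in the automorphism group of
$\Pic\overline Z$. Then the group on the left is
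$H^1(\Delta,\Pic\overline Z)$ for all $k'\supseteq k$. The image of the map
on the right increases with $k'$. Enlarging $k$ again, we may assume that
it is constant. Then $\Br(Z_k)/\Br(k)$ maps onto $\Br(Z_{k'})/\Br(k')$ for
all $k'\supseteq k$.

Let $m$ be the order of $\Br(Z_k)/\Br(k)$, and take $k'$ of degree $m$ over
$k$. Extend $x$ to a point of $\prod_vV(k_v)$. For $\beta\in\Br(Z_k)$, the
pairing of $x$ with $\beta$ over $k'$ is $m$ times their pairing over $k$.
It vanishes because $m\beta$ is constant. Borovoi's theorem over $k'$ now
gives the lemma.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $X$ be a smooth, geometrically integral affine variety over $K$, with
an action of a connected linear algebraic $K$-group $G$. Suppose that over
$\qbar$ there is a dense orbit with connected stabilizers, and that $X$ has
a real point for every embedding $K\to\bbr$. Then $X(K)$ is dense in
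$X(\bba)$.

In particular, $G(K)$ is dense in $G(\bba)$ for every connected linear
algebraic group $G$ over $K$.
\end{thm}

\begin{proof}
Let $V\subseteq X$ be the dense orbit. It is open and defined over $K$.
Let $U$ be the unipotent radical of $G$ and let $G_1$ be a Levi factor. Let
$G^{sc}$ be the simply connected cover of the derived group of $G_1$.
Choose a product $P$ of tori of the form $\Res_{L/K}\Gm$, with $L/K$
finite, which maps onto the connected center of $G_1$. Multiplication gives
a surjective morphism of varieties
$$\phi:Y=U\times G^{sc}\times P\longrightarrow G .$$

We first prove the theorem assuming that $Y(K)$ is dense in $Y(\bba)$. The
morphism $Y\times V\to V\times V$ given by $(g,y)\mapsto(\phi(g)y,y)$ is
surjective. By Noetherian induction there is $D$ such that its fiber over
any point with values in a field $F\supseteq K$ has a point over an
extension of $F$ of degree at most $D$.

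Fix affine coordinates on $X$. Let $x\in X(\bba)$ and $N\geq1$. We must find
a point of $X(K)$ congruent to $x$ modulo $N\widehat R$. Choose $k$ over
which all the data, including $x$, are defined. As $k$ grows, the real
embeddings of $k$ at which $X$ has no point form an inverse system of
finite sets with empty limit. So we may assume that there are none. Then
$X$ has points over all completions of $k$. As $X$ is smooth, $V(k_v)$ is
dense in $X(k_v)$ for every $v$.

Let $S$ be a finite set of prime numbers containing the divisors of $N$,
the primes above which $x$ is not integral, and the primes below the
places in Lemma~\ref{lem:basic}(c). By Lemma~\ref{lem:weak}, there is
$y\in V(K)$ congruent to $x$ modulo $N$ at all places above $S$. Let $S'$
be the finite set of primes outside $S$ above which $y$ is not integral.
After moving $x$ slightly, we may assume that its components above $S'$
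lie in $V$. By the choice of $D$ and $S$, the equation $\phi(g)y=x$ has a
solution in $Y(K_w)$ for each $w$ above $S'$. By compactness it has a
solution in $Y(K\otimes\bbq_{S'})$. Extend this to $g\in Y(\bba)$ by taking
the identity at all other primes. The point $\phi(g)y$ equals $x$ above
$S'$ and equals $y$ elsewhere, so it is congruent to $x$ modulo
$N\widehat R$. By continuity, the same holds for $\phi(g')y\in X(K)$ when
$g'\in Y(K)$ is close enough to $g$.

It remains to prove density for the three factors of $Y$. The variety $U$
is an affine space, so the Chinese remainder theorem applies to it. A
semisimple simply connected group over a number field with a complex place
has dense rational points in its finite adelic points, by the theorem of
Kneser and Platonov (\cite{PR}, Theorem 7.12). With
Lemma~\ref{lem:basic}(b), this settles $G^{sc}$.

For $\Res_{L/K}\Gm$, the adelic points are $(L\otimes\widehat\bbz)^*$. The
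topology is the one defined above with $L$ in place of $K$, since the ring
of integers of $L$ lies between two free $R$-modules of rank $[L:K]$. By
Lemma~\ref{lem:basic}(a) we may therefore assume that $L=K$. The subgroups
$$W_N=\widehat R^{\,*}\cap(1+N\widehat R)$$
form a basis of neighborhoods of $1$ in $\Gm(\bba)=\bba^*$, and
$\bba^*/K^*W_N$ is the direct limit of the ray class groups modulo $N$ of
the fields $k$. So the proof is completed by the following statement.

\begin{thm}\label{thm:ray}
Let $k\subseteq K$ be a number field, let $N\geq1$, and let $\fa$ be a
fractional ideal of $k$ prime to $N$. Then there is a number field $k'$
with $k\subseteq k'\subseteq K$ in which $\fa$ has a totally positive
generator congruent to $1$ modulo $N$.
\end{thm}

This is the heart of the paper. It is proved in the next section, as
Proposition~\ref{prop:final}.
\end{proof}

\begin{cor}\label{cor}
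{\rm(a)} Let $X$ be as in Theorem~\ref{thm:main}, given as a closed
subvariety of an affine space. If $X$ has a point with coordinates in
$\cO_w$ for every finite place $w$, then it has a point with coordinates in
$R$.

{\rm(b)} Every finitely generated ideal of $R$ is principal. If $a,b\in R$
generate the unit ideal, then $a+tb$ is a unit for some $t\in R$.
\end{cor}

\begin{proof}
For (a), let $X$ be defined over $k$. By the Lang--Weil estimates and
Hensel's lemma, $X$ has integral points at almost all primes of $k$.
Compactness takes care of the other primes. So the points of $X(\bba)$ with
coordinates in $\widehat R$ form a nonempty open set, and this set meets
$X(K)$.

The first assertion of (b) is the case $N=1$ of Theorem~\ref{thm:ray}. For
the second we may assume that $b\neq0$. Choose an integer $N\geq2$ in $bR$. After
changing $a$ by a multiple of $b$, we may assume that $a$ is prime to $N$.
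Then $aR$ has a generator congruent to $1$ modulo $N$. So $a$ is congruent
to a unit modulo $N$, and hence modulo $b$.
\end{proof}

To compare with Larsen's conjecture, let $A/K$ be an abelian variety of
dimension $g>0$. By Lemma~\ref{lem:basic}(c), $A[2]$ is rational over $K_w$
for almost all $w$. If $A(K)$ were dense in $\prod_{i=1}^sA(K_{w_i})$ for
$s$ such places of good reduction and odd residue characteristic, then
$A(K)$ would have a quotient containing $(\bbz/2\bbz)^{2gs}$. This forces
the rank of $A(K)$ to be at least $2g(s-1)$. So density for all $s$ implies
infinite rank.

\section{The capitulation of ray classes in large fields}

In this section we prove Theorem~\ref{thm:ray}. Let $C_N(K)$ be the direct
limit, under extension of ideals, of the narrow ray class groups modulo $N$
of the fields $k\subseteq K$. It is a torsion group, and we must show that
it is trivial. We may assume that $N\geq2$.

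Valuations are written additively. We say that $x\equiv y\pmod N$ at $w$ if
$w(x-y)\geq w(N)$. If no place is mentioned, the congruence is meant at all
places dividing $N$.

Our first lemma provides the combinatorial input. Let $S$ be a finite set
of primes of $k$. Call $(a_1,\ldots,a_m)\in(k^*)^m$ \emph{special outside
$S$} if
$$v(a_i-a_j)\leq v(a_i)\qquad\mbox{for all $i\neq j$ and all primes }v\notin S.$$
The inequality for $(i,j)$ implies the one for $(j,i)$, and it holds
automatically if $v(a_i)\neq v(a_j)$.

\begin{lem}\label{lem:special}
The $m$-tuples which are special outside $S$ are dense in
$\prod_{v\in S}k_v^m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being weak approximation. Suppose
that $(t_0,\ldots,t_m)$ is to be approximated. Choose a special tuple
$(a_1,\ldots,a_m)$ close to $(t_1-t_0,\ldots,t_m-t_0)$. The elements
$x\in k$ with $v(x)\geq\max_iv(a_i)$ for all $v\notin S$ form a nonzero
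fractional ideal of the ring of $S$-integers. This ideal is dense in
$\prod_{v\in S}k_v$. Choose such an $x$ close to $t_0$ and different from
$0,-a_1,\ldots,-a_m$. For $v\notin S$ we have
$$v(a_i)\leq v(x),\qquad v(a_i-a_j)\leq v(a_i)\leq v(x+a_i).$$
So $(x,x+a_1,\ldots,x+a_m)$ is special outside $S$.
\end{proof}

Fix a prime number $\ell$. \emph{Until Proposition~\ref{prop:final}, we
assume that $K$ contains the $4\ell$-th roots of unity.} Let $\zeta$ be a
primitive $\ell$-th root of unity, and put
$$h=\#(K^*/K^{*\ell}).$$
Call $\theta\in K^*$ \emph{admissible} if $\theta^\ell\neq1$ and
$1/(1-\theta^\ell)\in R$. For such $\theta$, define the \emph{Kummer units}
$$\epsilon_a(\theta)=\frac{1-\zeta^a\theta}{1-\theta},\qquad 1\leq a\leq\ell-1.$$

\begin{lem}\label{lem:units}
{\rm(a)} If $\theta$ is admissible, then each $\epsilon_a(\theta)$ lies in
$R^*$, and
$$1-\theta^\ell=(1-\theta)^\ell\prod_{a=1}^{\ell-1}\epsilon_a(\theta).$$

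{\rm(b)} Let $S$ be a finite set of primes of $k$ and let $\Omega$ be a
neighborhood of $1$ in $\prod_{v\in S}k_v^*$. Let $t_0,\ldots,t_h$ be
elements of this group whose valuations are distinct at each $v\in S$. Then
there are $i<j$ and an admissible $\theta\in K$ such that $\theta^\ell$
lies in $k$ and in $(t_j/t_i)\Omega$.
\end{lem}

\begin{proof}
The identity in (a) is clear. Let $w$ be a finite place. If
$w(\theta)\neq0$, then all the numbers $1-\zeta^a\theta$, for $0\leq a<\ell$, have
valuation $\min(0,w(\theta))$. If $w(\theta)=0$, then they are integral at
$w$ and their product has valuation at most $0$. So they are all units at
$w$. This proves (a).

For (b), take $(a_0,\ldots,a_h)$ special outside $S$ and close to
$(t_0,\ldots,t_h)$. Then $v(a_i-a_j)\leq v(a_i)$ also for $v\in S$. By the
pigeonhole principle, $a_j/a_i=\theta^\ell$ for some $i<j$ and
$\theta\in K$. Finally, $1/(1-\theta^\ell)=a_i/(a_i-a_j)$ is integral.
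\end{proof}

\begin{lem}\label{lem:roots}
For each prime $\fp$ of $k$ dividing $N$, let an $\ell$-th root of unity
$\zeta_\fp$ be given. Then there is a unit of $R$ which, for every $\fp$,
is congruent to $\zeta_\fp$ modulo $N$ at all places above $\fp$.
\end{lem}

\begin{proof}
By multiplicativity we may assume that $\zeta_\fp=\zeta$ for one prime
$\fp$ and $\zeta_{\fp'}=1$ for the others. Apply Lemma~\ref{lem:units}(b)
with $t_i=N^{-\ell i}$ at $\fp$ and $t_i=N^{\ell i}$ at the other primes
dividing $N$, and with $\Omega$ the group of local units. We get an
admissible $\theta$ with $\theta^{-1}\equiv0\pmod N$ above $\fp$ and
$\theta\equiv0\pmod N$ above the others. Then $\epsilon_1(\theta)$ has the
required property.
\end{proof}

The next proposition is the key step. Let $U_N$ be the group of units of
$R$ congruent to $1$ modulo $N$.

\begin{prop}\label{prop:virtual}
For every $N\geq2$ there is a multiple $N'$ of $N$ with the following
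property. If $k\subseteq K$ is any number field, and $\alpha\in k^*$ is
congruent to $1$ modulo $N'$ and generates the $\ell$-th power of a
fractional ideal of $k$, then $\alpha\in U_NK^{*\ell}$.
\end{prop}

\begin{proof}
Put $H=U_NK^{*\ell}$ and $m=2h+1$. Apply Lemma~\ref{lem:special} over
$\bbq$, with $S$ the set of prime divisors of $N$, to approximate the tuple
$(N^{\ell i})_{0\leq i\leq 2h^2}$. Among the resulting $2h^2+1$ rational
numbers, some $m$ lie in a single class modulo $K^{*\ell}$. Multiplying
them by a common denominator, we get nonzero integers $a_1,\ldots,a_m$ such
that for $i<j$,
\begin{enumerate}
\item $a_i-a_j$ divides $a_i$,
\item $a_j/a_i\equiv0\pmod{N^\ell}$, and
\item $a_j/a_i\in K^{*\ell}$.
\end{enumerate}
Put $N'=N|a_1\cdots a_m|$ and $b_i=N'/a_i$. Then $N\mid b_i\mid N'$.

We claim that for each $y\in R$, we have $1+b_iy\in H$ for all but at most
$h$ indices $i$. Put
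$$c_i=a_i+N'y=a_i(1+b_iy),$$
which is nonzero because $1+b_iy\equiv1\pmod N$. Suppose that
$c_j/c_i=\theta^\ell$ with $i<j$ and $\theta\in K$. Then
$$1-\theta^\ell=\frac{a_i-a_j}{a_i(1+b_iy)}.$$
By (1), $\theta$ is admissible. By (2), $\theta\equiv0\pmod N$, so the
units $\epsilon_a(\theta)$ lie in $U_N$. Lemma~\ref{lem:units}(a) shows
that $1-\theta^\ell\in H$. By (3), the same argument applies with $y=0$ and
gives $(a_i-a_j)/a_i\in H$. Hence $1+b_iy\in H$. So an index $i$ can be
exceptional only if $c_i$ is the last of $c_1,\ldots,c_m$ in its class
modulo $K^{*\ell}$. This proves the claim.

Now let $\alpha$ be as in the statement, with $(\alpha)=\fa^\ell$, and
suppose that $\alpha\notin H$. We may assume that $k$ is totally imaginary.
Choose a character $\psi:K^*/H\to\bbc^*$ with $\psi(\alpha)\neq1$. Then
$\psi^\ell=1$, and the claim gives
\begin{equation}\tag{$*$}
\sum_{i=1}^m\re\psi(1+b_iy)\geq m-2h=1\qquad\mbox{for all }y\in\cO_k.
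\end{equation}
We shall contradict $(*)$ by averaging over $y$.

For a nonzero integer $b$, let $P_b$ be the group of principal fractional
ideals of $k$ with a generator congruent to $1$ modulo $b$. Since $\psi$ is
trivial on $U_N$, the rule $f((z))=\psi(z)$ for $z\equiv1\pmod N$ defines a
character $f$ of $P_N$. Extend it to a unitary character of the group of
all fractional ideals prime to $N$. Then $f^\ell$ is a ray class character
modulo $N$.

Let $\eta$ be any ray class character modulo $b_i$. Then $(f\eta)^\ell$ is
a ray class character modulo $b_i$, and its value at $\fa$ is
$\psi(\alpha)\neq1$. So $f\eta(\fp)$ is bounded away from $1$ for the primes
$\fp$ in the ray class of $\fa$. These have positive Dirichlet density. By
the Euler product, there is $\delta>0$ such that as $s\to1^+$,
$$\log\Bigl|\sum_{(\fb,b_i)=1}\frac{f\eta(\fb)}{\Nm\fb^{s}}\Bigr|
=\sum_{\fp\nmid b_i}\frac{\re f\eta(\fp)}{\Nm\fp^{s}}+O(1)
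\leq(1-\delta)\log\frac1{s-1}+O(1).$$
Here and below, $\fb$ runs over integral ideals. Averaging over $\eta$, we
get
\begin{equation}\tag{$**$}
Z_i(s):=\sum_{\fb\in P_{b_i}}\frac{f(\fb)}{\Nm\fb^{s}}
=o\Bigl(\frac1{s-1}\Bigr)\qquad(s\to1^+).
\end{equation}

Let $d=[k:\bbq]$, and let $E$ be the group of units of $k$ congruent to $1$
modulo $N'$. There is a fundamental domain $\cF$ for $E$ acting on
$(k\otimes\bbr)^*$ which is stable under positive real scalars, and whose
part of norm at most $1$ is bounded and has Lipschitz parametrizable
boundary (\cite{lang}, Chapter VI, \S3). Let $\cF(T)$ be the part of norm at
most $T$. It contains $cT+o(T)$ points of $\cO_k$, with $c>0$. Moreover,
for all but $o(T)$ elements $y\in\cO_k$, the conditions $y\in\cF(T)$ and
$y+1/b_i\in\cF(T)$ are equivalent.

The second condition says that $1+b_iy$ lies in the fundamental domain
$b_i\cF$ and has norm at most $|b_i|^dT$. Every integral ideal in $P_{b_i}$
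has exactly $\nu_i$ generators of the form $1+b_iy$ in $b_i\cF$, where
$\nu_i$ is the index of $E$ in the group of units congruent to $1$ modulo
$b_i$. Summing $(*)$ over $\cO_k\cap\cF(T)$ therefore gives
$$\sum_{i=1}^m\nu_i\,\re\sum_{\substack{\fb\in P_{b_i}\\ \Nm\fb\leq|b_i|^dT}}f(\fb)
\geq cT+o(T).$$
Multiply by $sT^{-s-1}$ and integrate over $T$. As $s\to1^+$, we obtain
$$\sum_{i=1}^m\nu_i|b_i|^{ds}\re Z_i(s)\geq\frac{c+o(1)}{s-1}.$$
This contradicts $(**)$.
\end{proof}

It is essential that $N'$ does not depend on $k$. This gives the following
statement about the groups $C_N(K)$.

\begin{prop}\label{prop:torsion}
For every $N\geq2$ there is a multiple $N'$ of $N$ such that the natural
map $C_{N'}(K)\to C_N(K)$ kills every element of order $\ell$.
\end{prop}

\begin{proof}
Let $N'$ be given by Proposition~\ref{prop:virtual} for the modulus
$N^\ell$. An element of order $\ell$ in $C_{N'}(K)$ is represented, over
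some $k$, by an ideal $\fa$ with $\fa^\ell=(\alpha)$ and
$\alpha\equiv1\pmod{N'}$. Write $\alpha=u\beta^\ell$ with $u\in U_{N^\ell}$
and $\beta\in K$. Enlarge $k$ so that it contains $\beta$ and $\zeta$. Then
$\fa=(\beta)$, and
$$\prod_{a=0}^{\ell-1}(\beta-\zeta^a)=\beta^\ell-1\equiv0\pmod{N^\ell}.$$
So at each prime of $k$ dividing $N$, one of the $\ell$ factors is
congruent to $0$ modulo $N$. By Lemma~\ref{lem:roots}, there is
$\epsilon\in R^*$ with $\beta/\epsilon\equiv1\pmod N$. As $K$ contains
$\sqrt{-1}$, there are no sign conditions, and $\fa$ is trivial in
$C_N(K)$.
\end{proof}

We now turn to $\ell$-adic logarithms of units. Put
$\cA=R\otimes\bbz_\ell$. This is the union of the rings
$\cA_k=\cO_k\otimes\bbz_\ell$, each of which is a finite product of
complete discrete valuation rings. The maximal ideals of $\cA$ correspond
to the places of $K$ above $\ell$, and its idempotents correspond to the
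open and closed sets of such places. Put $O=\bbz_\ell[\zeta]\subseteq\cA$
and $\pi=1-\zeta$.

Lemma~\ref{lem:units}(b) controls $\theta^\ell$. It therefore controls
$\theta$ only up to an element $\xi\in\cA$ with $\xi^\ell=1$, which may be a
different power of $\zeta$ at different places. The next lemma deals with
this ambiguity.

\begin{lem}\label{lem:test}
Let $\Lambda:\cA\to O$ be a nonzero $O$-linear map. Then there are an
idempotent $e\in\cA$, units $z_0,\ldots,z_h\in\cA^*$ and a constant $c>0$
such that
$$|\Lambda(\xi e z_j/z_i)|_\ell\geq c$$
for all $i<j$ and all $\xi\in\cA$ with $\xi^\ell=1$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of places above $\ell$ with finite residue field.
At such a place $K_w$ has a quadratic extension, so $\Sigma$ is finite by
Lemma~\ref{lem:basic}(c). There are two cases.

Suppose first that $\Lambda(e\cA)=0$ for every idempotent $e$ which
vanishes on $\Sigma$. An element of $\cA$ which vanishes on $\Sigma$ is a
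multiple of such an idempotent. So $\Lambda$ factors through the surjection
$\cA\to\prod_{w\in\Sigma}\cO_w$, and we can write
$\Lambda=\sum_{w\in\Sigma}\Lambda_w$. Choose $w$ with $\Lambda_w\neq0$. Let $e$ be an
idempotent equal to $1$ at $w$ and to $0$ at the other places of $\Sigma$.
Given finitely many nonzero $\bbz_\ell$-linear maps $\cO_w\to O$, there is
$x\in\cO_w$ at which none of them vanishes. Then none of them vanishes at
the unit $1+\ell^rx$ for large $r$. We can therefore choose
$z_0,\ldots,z_h\in\cO_w^*$ successively so that $\Lambda_w(z_j/z_i)\neq0$
for $i<j$. Lift them to $\cA^*$. The value of $\xi$ at $w$ is a power of
$\zeta$, so
$|\Lambda(\xi ez_j/z_i)|_\ell=|\Lambda_w(z_j/z_i)|_\ell$, as required.

In the second case, there is an idempotent $e$ vanishing on $\Sigma$ with
$\Lambda(e\cA)=\pi^rO$ for some $r\geq0$. Put $B=e\cA$, and let
$\mu:B\to\bbf_\ell$ be the reduction of $\pi^{-r}\Lambda$ modulo $\pi$. It
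is nonzero and it kills $\pi B$. Since $\xi\equiv1\pmod{\pi\cA}$, it is
enough to find $z_0,\ldots,z_h\in B^*$ with $\mu(z_j/z_i)=1$ for $i<j$. We
then extend them by $1$ on the support of $1-e$.

The ideal $\{x\in B:\mu(xB)=0\}$ is proper, so it lies in the maximal ideal
of some place $w$. We construct the $z_i$ by induction, starting with
$z_0=e$, in such a way that the residues of the $z_i^{-1}$ at $w$ are
linearly independent over $\bbf_\ell$. Suppose that $z_0,\ldots,z_{j-1}$
have been found. By the choice of $w$, the forms $x\mapsto\mu(x/z_i)$ for
$i<j$ are linearly independent. So they all take the value $1$ at some
$b\in B$, and their common kernel $B_0$ has index $\ell^j$.

Choose $k$ such that $\cA_k$ contains $e$, $b$ and $z_0,\ldots,z_{j-1}$.
Let $\fp$ be a prime of $k$ in the support of $e$, with idempotent $e_\fp$
and residue field $\kappa_\fp$. All places of $K$ above $\fp$ have infinite
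residue fields. By compactness, there is $k'$ whose residue fields above
$\fp$ all have more than $\ell^j\,\#\kappa_\fp$ elements. Hence there are
$\ell^j+1$ elements of $e_\fp\cA_{k'}$ whose residues at each prime above
$\fp$ lie in distinct additive cosets of $\kappa_\fp$. Two of them differ
by an element $x_\fp$ of $B_0$. Put
$$z_j=b+\sum_\fp x_\fp .$$
Then $\mu(z_j/z_i)=1$ for $i<j$. At every place above $\fp$, the residue of
$z_j$ lies outside $\kappa_\fp$. So $z_j$ is a unit of $B$. Also, the
residue of $z_j^{-1}$ at $w$ lies outside a field containing the residues
of the earlier $z_i^{-1}$. This completes the induction.
\end{proof}

\begin{prop}\label{prop:log}
Let $\lambda:\cA\to\bbz_\ell$ be a $\bbz_\ell$-linear map such that
$\lambda(\log u)=0$ for all $u\in U_{\ell^2}$. Then $\lambda=0$.
\end{prop}

\begin{proof}
Suppose that $\lambda\neq0$. The $O$-module
$\mathrm{Hom}_{\bbz_\ell}(O,\bbz_\ell)$ is free of rank one; let $\tau$ be a
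generator. There is a unique $O$-linear map $\Lambda:\cA\to O$ with
$\lambda=\tau\circ\Lambda$. Take $e$, $z_i$ and $c$ from
Lemma~\ref{lem:test}, and choose $k$ with $e,z_i\in\cA_k$.

Let $r\geq2$ be an integer, and put
$$t_i=z_i\bigl(\ell^re+\ell^{2r}(1-e)\bigr)^i,\qquad 0\leq i\leq h.$$
Apply Lemma~\ref{lem:units}(b) to the elements $t_i^\ell$, with $S$ the set
of primes of $k$ above $\ell$ and with $\Omega$ the group of $\ell$-th
powers of elements of $1+\ell^{rh}\cA_k$. We get $i<j$ and an admissible
$\theta\in K$ whose image in $K\otimes\bbq_\ell$ is
$$\theta=\xi\,\omega\,t_j/t_i,\qquad \xi^\ell=1,\quad
\omega\in1+\ell^{rh}\cA_k.$$
Put $q=\ell^{r(j-i)}$ and $x=\xi ez_j/z_i$. Then
$\theta\equiv qx\pmod{q^2\cA}$. So the Kummer units $\epsilon_a(\theta)$
lie in $U_{\ell^2}$, and the series for the logarithm gives
$$\log\epsilon_a(\theta)\equiv q(1-\zeta^a)x\pmod{(q^2/\ell)\cA}.$$
Applying $\lambda$, we find that
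$\lambda((1-\zeta^a)x)\in(q/\ell)\bbz_\ell$ for $1\leq a\leq\ell-1$. The
numbers $1-\zeta^a$ span $\pi O$ over $\bbz_\ell$. Hence
$$\pi\Lambda(x)\in(q/\ell)O\subseteq\ell^{r-1}O.$$
For large $r$, this contradicts $|\Lambda(x)|_\ell\geq c$.
\end{proof}

We now drop the assumption on roots of unity. The following proposition is
Theorem~\ref{thm:ray}, and so it finishes the proof of
Theorem~\ref{thm:main}.

\begin{prop}\label{prop:final}
Let $K\subseteq\qbar$ be any field with topologically finitely generated
absolute Galois group. Then $C_N(K)$ is trivial for every $N$.
\end{prop}

\begin{proof}
We fix $N\geq2$ and a prime $\ell$, and show that the $\ell$-primary part of
$C_N(K)$ is trivial.

Suppose first that $K$ contains the $4\ell$-th roots of unity. Then
$C_N(K)=\bba^*/K^*W_N$. It is enough to show that every homomorphism
$\eta_0:C_N(K)\to\bbq_\ell/\bbz_\ell$ is zero. Let $N'$ be as in
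Proposition~\ref{prop:torsion}. The pullback of $\eta_0$ to $C_{N'}(K)$
kills the elements of order $\ell$. Since $\bbq_\ell/\bbz_\ell$ is
divisible, this pullback equals $\ell\eta_1$ for some homomorphism
$\eta_1:C_{N'}(K)\to\bbq_\ell/\bbz_\ell$. Repeating the argument, we get
homomorphisms
$$\eta_r:\bba^*/K^*\to\bbq_\ell/\bbz_\ell,\qquad \ell\eta_{r+1}=\eta_r,$$
each with open kernel. Together they define a continuous homomorphism
$\eta:\bba^*/K^*\to\bbq_\ell$ such that $\eta_r$ is $\ell^{-r}\eta$ modulo
$\bbz_\ell$.

For a prime $v\nmid\ell$ of $k$, the unit group of $k_v$ has no nonzero
continuous homomorphism to $\bbq_\ell$. By continuity, $\eta$ kills the
product of these unit groups. Since $\eta$ also kills $K^*$, it kills the
image of $R^*$ in the factor $\cA^*$ of $\bba^*$. Define
$$\lambda(x)=\eta\bigl(\exp(N\ell^2x)\bigr),\qquad x\in\cA.$$
This map is additive and continuous, so it is $\bbz_\ell$-linear. It takes
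values in $\bbz_\ell$, because $\eta_0$ kills $W_N$. For $u\in U_{\ell^2}$,
the value $\lambda(\log u)$ is $N\ell^2$ times the value of $\eta$ at the
image of $u$ in $\cA^*$, so it is zero. By Proposition~\ref{prop:log},
$\lambda=0$. Therefore, for each $k$, the map $\eta$ kills $k^*$ and an open
subgroup of the finite id\`eles of $k$. These generate a subgroup of finite
index. As $\bbq_\ell$ is torsion-free, $\eta=0$, and so $\eta_0=0$.

Now let $K$ be arbitrary, and let $L=K(\mu_{4\ell})$. For all large $k$ we
have $[k(\mu_{4\ell}):k]=[L:K]$. The norm from $k(\mu_{4\ell})$ to $k$ of an
element congruent to $1$ modulo $N$ is totally positive and congruent to
$1$ modulo $N$. So the kernel of $C_N(K)\to C_N(L)$ is killed by $[L:K]$. By
the first case, the $\ell$-primary part of $C_N(K)$ is killed by $[L:K]$.

It remains to show that $C_N(K)$ is $\ell$-divisible. A narrow ray class of
$k$ contains infinitely many prime ideals $\fq_0,\fq_1,\ldots$. Write
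$\fq_i\fq_0^{-1}=(x_i)$. Since $K^*/K^{*\ell}$ is finite, there are
$i\neq j$ and $\theta\in K$ with $x_j/x_i=\theta^\ell$. In $k(\theta)$ we
have $\fq_j\fq_i^{-1}=(\theta)^\ell$. As $\fq_i$ and $\fq_j$ are coprime,
$\fq_j$ becomes the $\ell$-th power of an ideal prime to $N$. Thus the
$\ell$-primary part of $C_N(K)$ is divisible and has finite exponent, so it
is trivial.
\end{proof}

\end{document}
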